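\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle#1\right\rangle_T}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}

\begin{document}

\title{Time scales of Khinchin's ergodicity in harmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Khinchin, equilibrium statistical mechanics needs many degrees of freedom but no chaos. The standard illustration is the harmonic chain, where the momentum of one particle, sampled along one trajectory, follows the Maxwell distribution. The known derivations send the observation time $T$ to infinity before the number of particles $N$. The time actually needed has been estimated heuristically to be of order $N$.

We prove finite-time results for individual initial conditions. For every $N$ and all phases, provided the energy is spread over many modes, each moment of the momentum becomes Maxwellian within a time polynomial in $N$. This extends to crystals of odd dimension, while in even dimension a single frequency can destroy the Maxwell law. When the lowest $n$ modes of the chain are excited in phase, the Maxwell histogram first appears on the scale $N^3/n^2$, and all moments converge if and only if $T$ is superpolynomial in $N$. Finally, the temperatures of blocks of $L$ particles are typical for all initial conditions with bounded mode energies if and only if $T\gg N\log(N/L)$.
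\end{abstract}

\maketitle

\section{Introduction}

The ergodic problem concerns infinite time averages, whereas a measurement returns
\begin{equation}
\av{F}=\frac1T\int_0^T F(t)\,dt
\end{equation}
with $T$ finite. Khinchin~\cite{Khinchin} argued that, for suitable observables of a large system, time averages and phase averages agree whatever the dynamics. To use this idea far from equilibrium, one must know for which initial conditions it holds and how large $T$ has to be.

Lucente, Baldovin, Gradenigo and Vulpiani~\cite{LBGV} have recently gathered evidence for this weak ergodicity in integrable systems. Their leading example, based on Ref.~\cite{BMV}, is a harmonic chain of $N$ particles whose lowest $n$ modes are excited in phase. In the limit $T\to\infty$, followed by $n\to\infty$, the moments of a particle's momentum are Maxwellian. From the spacing of the frequencies they estimate that $T$ of order $N$ is enough.

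Here $T$ and $N$ grow together, and we obtain three results.
\begin{enumerate}
\item The Maxwell law holds to any fixed accuracy after a polynomial time, for every length of the chain and every choice of the phases. It also holds in crystals of odd dimension. In even dimension we find the exact correction (Theorem~\ref{th:poly}).
\item For the initial condition of Refs.~\cite{LBGV,BMV}, the onset time of the Maxwell histogram is $N^3/n^2$. The estimate $N$ is therefore correct only when $n$ is comparable to $N$. All moments converge exactly when $\log T/\log N\to\infty$ (Theorem~\ref{th:coherent}).
\item For the worst initial phases a time of order $N$ is too short, even with exact equipartition among the modes. The sharp threshold for the temperature of blocks of $L$ particles is $N\log(N/L)$ (Theorem~\ref{th:blocks}).
\end{enumerate}

The plan of the paper is the following. Section~\ref{sec:background} introduces the model and reviews earlier work. Sections~\ref{sec:phases}, \ref{sec:coherent} and~\ref{sec:blocks} each state and prove one of the three results. Section~\ref{sec:conclusions} discusses what remains open.

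\section{The Maxwell distribution without chaos: from Kac to finite times}
\label{sec:background}

\subsection{The model}

Take unit masses on $\{1,\dots,N\}^d$, with scalar displacements, unit springs between nearest neighbours and a fixed boundary. Put $M=N+1$ and $\theta_k=\pi k/M$. The normal modes are labelled by $k\in\{1,\dots,N\}^d$:
\begin{equation}
\psi_k(j)=\prod_{a=1}^d\sqrt{\frac2M}\,\sin(j_a\theta_{k_a}),\qquad
\omega_k=\omega(\theta_k),\qquad
\omega(x)=\Big(2d-2\sum_{a=1}^d\cos x_a\Big)^{1/2}.
\end{equation}
For the chain, $\omega_k=2\sin(\pi k/2M)$. An initial condition is a choice of mode energies $E_k$ and phases $\phi_k$, and
\begin{equation}
p_j(t)=\sum_k\sqrt{2E_k}\,\psi_k(j)\cos(\omega_kt+\phi_k).
\end{equation}
The energy per particle is denoted by $\bar E$. The \emph{histogram} of a function of time is its law when $t$ is uniform in $[0,T]$. The letter $G$ denotes a standard Gaussian variable, and $U$, with or without indices, a uniform angle. All these variables are independent.

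\subsection{Infinite observation times}

If the frequencies are rationally independent, the angles $\omega_kt$ behave for $T\to\infty$ like independent uniform angles. This is the basis of the work of Kac~\cite{Kac} and of Mazur and Montroll~\cite{MM}. In the chain, independence holds only when $M$ is a prime or a power of two~\cite{Hemmer}. Baldovin, Marino and Vulpiani~\cite{BMV} extended Kac's computation to the chain with modes excited in phase. Exact resonances of the chain are vanishing sums of roots of unity, whose structure is classical~\cite{Mann}, so we claim no novelty for $d=1$, $T=\infty$. Gaussian temporal fluctuations have also been studied for free fermions~\cite{CVZ}.

\subsection{Finite observation times}

Convergence to Gaussian states is known for \emph{ensembles} of initial data with decaying correlations, both in infinite harmonic crystals~\cite{DKS} and in free quantum lattices~\cite{GEF}. There the randomness of the initial state drives a central limit theorem. Along a single trajectory one must instead control the combinations $\Omega=\pm\omega_{k_1}\pm\dots\pm\omega_{k_r}$ that are small but nonzero. Liouville's inequality bounds them from below only by $e^{-CN}$, which leads to exponentially long times. A polynomial lower bound is an old conjecture on sums of roots of unity~\cite{Myerson,Habegger}. We bypass it by showing that the small combinations are few.

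Two standard inequalities will be used more than once. The first is
\begin{equation}
\label{eq:ms}
\av{\Big|\sum_\nu c_\nu e^{i\lambda_\nu t}\Big|^2}\le C\sum_{|\lambda_\nu-\lambda_{\nu'}|\le1/T}|c_\nu c_{\nu'}|.
\end{equation}
It follows by majorizing the indicator of $[0,T]$ by a multiple of $\sin^2(t/2T)/(t/2T)^2$. The second is the Kusmin--Landau inequality~\cite{Mordell}. If the increments $f(k+1)-f(k)$ are monotone on an interval of integers and lie in $[\nu+\rho,\nu+1-\rho]$ for some $\nu\in\Z$ and $\rho>0$, then the sum over that interval obeys
\begin{equation}
\label{eq:KL}
\Big|\sum_ke^{2\pi if(k)}\Big|\le 1/\rho .
\end{equation}

\section{Arbitrary initial phases}
\label{sec:phases}

\subsection{Maxwell distribution in polynomial time}

Consider a linear observable $W(t)=\sum_ka_k\cos(\omega_kt+\phi_k)$. Assume that, for some nonnegative $b_1,\dots,b_N$,
\begin{equation}
\label{eq:spread}
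|a_k|\le b_{k_1}\cdots b_{k_d},\qquad \sum_{l}b_l^2\le B,\qquad \max_l b_l\le BM^{-\delta}.
\end{equation}
Every $p_j$ satisfies this with $\delta=1/2$ when the mode energies are bounded. The amplitude of $W$ at frequency $w$ is $R_w=|\sum_{k:\,\omega_k=w}a_ke^{i\phi_k}|$. Define
\begin{equation}
\alpha=\begin{cases}0,& d\text{ odd},\\ R_{\sqrt{2d}},& d\text{ even},\end{cases}
\qquad\qquad
\sigma^2=\frac12\Big(\sum_wR_w^2-\alpha^2\Big).
\end{equation}

\begin{theorem}
\label{th:poly}
Fix integers $d,r\ge1$ and numbers $B\ge1$, $0<\delta\le1/2$. There are constants $A,C$ such that, for all $N$, all phases, all amplitudes obeying Eq.~\eqref{eq:spread} and all $T\ge M^A$,
\begin{equation}
\big|\av{W^r}-\E(\sigma G+\alpha\cos U)^r\big|\le CM^{-\delta/2}.
\end{equation}
Moreover $\sigma,\alpha\le C$.
\end{theorem}

Since the phases are arbitrary, the window $[0,T]$ may be replaced by any of its translates. By the method of moments, for each $\epsilon>0$ there is an exponent $A(\epsilon)$ such that, for large $N$ and $T\ge N^{A(\epsilon)}$, the histogram of $W$ is within L\'evy distance $\epsilon$ of the law of $\sigma G+\alpha\cos U$. In odd dimension this is the Maxwell law.

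The correction in even dimension does occur. Start from rest and give particle $j$ the momentum $M^{d/2}$. All mode energies are at most $2^{d-1}$, and $W=p_j$ has $a_k=M^{d/2}\psi_k(j)^2$ and $\phi_k=0$. The modes with $k_1+k_2=k_3+k_4=\dots=M$ have frequency $\sqrt{2d}$. Since $\sum_{l=1}^N\sin^2(j_1\theta_l)\sin^2(j_2\theta_l)\ge M/4$, they give $\alpha\ge1$. The fourth cumulant of the histogram is then $-3\alpha^4/8+o(1)$. A kicked particle in a square lattice is therefore not Maxwellian, even for $T=\infty$.

\subsection{Near-resonances and cosets}

Let $\Gamma_M$ be the set of points of $\Tor^h=(\mathbb R/2\pi\Z)^h$ whose coordinates are multiples of $\pi/M$. A \emph{coset} is a translate of a subtorus, possibly a single point. Our first lemma follows the strategy of Pila and Zannier~\cite{PZ} and rests on two published theorems.

\emph{Habegger's theorem} (Theorem~2 of Ref.~\cite{Habegger}, for the structure $\mathbb R_{\rm an}$). Let $X$ be the zero set in $[0,1]^h$ of a real analytic function on $\mathbb R^h$. Let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. For every $\epsilon>0$ there are $C$ and $\vartheta\in(0,1]$ such that, for $\Lambda\ge1/\vartheta$ and $Q\ge1$, at most $CQ^\epsilon$ rational points of height at most $Q$ lie within $Q^{-\Lambda}$ of $X$ but not within $Q^{-\vartheta\Lambda}$ of $X^{\rm alg}$.

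\emph{A special case of Ax's theorem}~\cite{Ax}. Exponentials of algebraic functions of one variable are linearly independent over $\mathbb C$ if no two of the functions differ by a constant.

\begin{lemma}
\label{lem:cover}
Let $P$ be a real trigonometric polynomial on $\Tor^h$, and let $\epsilon,\lambda>0$. There are $A,C$ and a finite family of subtori with the following property. For large $M$, the set $\{x\in\Gamma_M:|P(x)|\le M^{-A}\}$ is covered by at most $CM^\epsilon$ cosets of these subtori, each within distance $M^{-\lambda}$ of a parallel coset on which $P$ vanishes.
\end{lemma}

\begin{proof}
We use induction on $h$. The claim is trivial if $h=0$ or if $P$ has no zeros. Write $P(x)=\sum_\xi c_\xi e^{i\xi\cdot x}$ and $X=\{u\in[0,1]^h:P(2\pi u)=0\}$.

Let $\gamma$ be a nonconstant analytic semialgebraic arc on which $P$ vanishes. Call two exponents $\xi,\xi'$ of $P$ equivalent if $(\xi-\xi')\cdot\gamma$ is constant. The vectors orthogonal to all differences of equivalent exponents form a nonzero rational subspace, tangent to a subtorus $H$. Only finitely many $H$ arise, because $P$ has finitely many exponents. By Ax's theorem, the terms in each equivalence class sum to zero on $\gamma$. Hence $\gamma$ lies in the closed set $Z_H=\{y:P\equiv0\text{ on }y+H\}$. Such arcs are dense in $2\pi X^{\rm alg}$, so $2\pi X^{\rm alg}\subset\bigcup_HZ_H$.

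Let $x\in\Gamma_M$ with $|P(x)|\le M^{-A}$. The rational point $x/2\pi$ has height at most $2M$. By the {\L}ojasiewicz inequality it is within $(2M)^{-\Lambda}$ of $X$, where $\Lambda$ can be made arbitrarily large by increasing $A$. By Habegger's theorem, all but $CM^\epsilon$ of these $x$ are within $CM^{-\vartheta\Lambda}$ of some $Z_H$. We cover the exceptions by single points.

For the others, consider $P_H(y)=\int_HP(y+z)^2\,dz$. This is a trigonometric polynomial on the lower-dimensional torus $\Tor^h/H$, with zero set $Z_H/H$, and $P_H(x)\le CM^{-\vartheta\Lambda}$. The image of $x$ in the quotient still has order dividing $2M$. We apply the induction hypothesis to each $P_H$, with $\lambda+1$ in place of $\lambda$, and pull the cosets back to $\Tor^h$.
\end{proof}

Now take $h=dr$, with coordinates $x_{ia}$, $1\le i\le r$, $1\le a\le d$. Write $\omega_i=\omega(x_i)$ and $F_i=\omega_i^2$. The product
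\begin{equation}
\label{eq:P}
P=\prod_{s\in\{\pm1\}^r}\ \sum_{i=1}^rs_i\omega_i
\end{equation}
is even in each $\omega_i$. It is thus a polynomial in the $F_i$, and so a trigonometric polynomial.

A \emph{pairing coset} is obtained by splitting the $dr$ coordinates into pairs and imposing one equation on each pair. The equation is either a \emph{link} $x_{ia}=\pm x_{i'a'}$ with $i\ne i'$, or a \emph{loop} $x_{ia}=\pi\pm x_{ia'}$. All links leaving a given $i$ must end at the same $i'$. There are finitely many pairing cosets. On each of them, linked indices have equal frequencies. An index without links has frequency $\sqrt{2d}$, and it can exist only if $d$ is even.

\begin{lemma}
\label{lem:cosets}
Suppose that the polynomial~\eqref{eq:P} vanishes on a coset of dimension $m$. Then there are $m$ disjoint pairs of coordinates such that, on the coset, the two members of each pair agree up to a sign and an additive constant, and the first members are local coordinates. In particular $2m\le dr$. If $2m=dr$, the coset is a pairing coset.
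\end{lemma}

\begin{proof}
Lift the coset to an affine space $y+V$, and let $\ell_{ia}$ be the coordinate forms restricted to $V$. They span $V^*$, so the convex hull of the $\pm\ell_{ia}$ has $m$ linearly independent vertices. For such a vertex $\ell$, choose $v\in V$ such that $\ell(v)>\ell'(v)$ for every other point $\ell'$ of the hull.

Suppose that only one coordinate $x_{ia}$ has $\ell_{ia}=\pm\ell$. Along the complex line $y+\sqrt{-1}\,uv$, as $u\to+\infty$, $|F_i|$ grows like $e^{u\ell(v)}$ and all other $F_{i'}$ are of smaller order. Then no factor of $P$ vanishes for large $u$, whatever square roots are chosen. This is impossible, since $P$ vanishes on the complexification of $y+V$. Each of the $m$ vertices therefore provides a pair.

Let $2m=dr$. No coordinate is constant, so no $F_i$ vanishes identically. On a small ball where all $F_i>0$, one of the analytic factors $\sum_is_i\omega_i$ vanishes identically. Differentiate it with respect to the parameter $u$ of one pair, whose two cosines we write as $\cos(u+c)$ and $\cos(u+c')$.

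If both coordinates belong to the same $i$, we obtain $\sin(u+c)+\sin(u+c')=0$. Hence $c'=c+\pi$ and the pair is a loop. If they belong to $i\neq i'$, we obtain
\[
F_{i'}\sin^2(u+c)=F_i\sin^2(u+c'),
\]
which extends to the whole coset by analyticity. As a function of $u$, $F_i$ equals a constant minus $2\cos(u+c)$, so it cannot vanish at both $u=-c$ and $u=\pi-c$. Hence $\sin(c'-c)=0$ and $F_i\equiv F_{i'}$. This forces $c'=c$, so the pair is a link. Finally, $F_i$ depends on exactly the parameters of the links leaving $i$. Since $F_i\equiv F_{i'}$, all these links end at $i'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:poly}}

We may assume that $M$ is large. Set $b(\theta_l)=b_l$ for $1\le l\le N$ and $b=0$ elsewhere on the circle. Give $x\in\Gamma_M$ the \emph{weight} $\prod_{i,a}b(x_{ia})$. An $r$-tuple of modes is identified with the corresponding point of $\Gamma_M$.

Apply Lemma~\ref{lem:cover} to the polynomial~\eqref{eq:P}, with $\epsilon=\delta/2$ and $\lambda=2$. Take a covering coset of dimension $m$. It has the pairs given by Lemma~\ref{lem:cosets}. Their first members determine a point of the coset up to boundedly many choices, because the subtori form a finite family. By the Cauchy--Schwarz inequality, $\sum_ub(u)b(\pm u+c)\le B$ for each pair. The total weight of the coset is therefore at most $CM^{-\delta(dr-2m)}$. Also, a point of $\Gamma_M$ within $M^{-2}$ of a pairing coset lies on it. Consequently, for some $A_1$:
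\begin{itemize}
\item[$(*)$] The pairing cosets have total weight $O(1)$. The points outside them with $|P|\le M^{-A_1}$ have total weight $O(M^{-\delta/2})$.
\end{itemize}

Fix signs $s_1,\dots,s_r$ and let $\Omega=\sum_is_i\omega_i$. Call a tuple \emph{balanced} if $\sum_{i:\,\omega_i=w}s_i=0$ for every $w$. We claim that the unbalanced tuples with $|\Omega|\le M^{-A_1-3}$ have total weight $O(M^{-\delta/2})$.

Since $|P|\le C|\Omega|$, by $(*)$ we need only consider a pairing coset. If all linked indices have opposite signs, $\Omega$ is an integer multiple of $\sqrt{2d}$, and $|\Omega|<1$ makes the tuple balanced. Otherwise, take two linked indices $i,i'$ of equal sign, and freeze all parameters except that of one link between them. Then $\Omega=\pm2\omega_i+\text{const}$ is monotone in this parameter on $(0,\pi)$, and its values on the grid are at least $cM^{-2}$ apart. At most one grid value is admissible, so the weight is $O(M^{-2\delta})$. This proves the claim.

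Expand $W^r$ into exponentials $e^{i\Omega t}$. The terms with $|\Omega|>M^{-A_1-3}$ contribute to $\av{W^r}$ at most
\[
\frac{2M^{A_1+3}}{T}\Big(\sum_k|a_k|\Big)^r\le\frac{2M^{A_1+3}(BM)^{dr/2}}{T}.
\]
This is $O(1/M)$ if $A=A_1+4+dr/2$. The balanced terms are precisely those that survive when each $wt$ is replaced by an independent angle $U_w$. Therefore
\begin{equation}
\label{eq:indep}
\av{W^r}=\E\Big(\sum_wR_w\cos U_w\Big)^r+O(M^{-\delta/2}).
\end{equation}

It remains to bound the amplitudes. The number $R_w^2$ is at most the weight of the pairs of modes whose two frequencies equal $w$. These pairs are zeros of the polynomial~\eqref{eq:P} for $r=2$, so $(*)$ gives $\sum_wR_w^2\le C$. Suppose that $d$ is odd or $w\ne\sqrt{2d}$. A pairing coset containing such a pair then has a link, whose parameter is determined by $w$ and the other parameters. Hence $R_w^2=O(M^{-\delta/2})$.

The sum of $R_w\cos U_w$ over these frequencies is thus centred, has variance $\sigma^2$, and has cumulants $O(M^{-\delta/2})$ of each higher order. Together with Eq.~\eqref{eq:indep}, this proves the theorem. \qed

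\subsection{Typicality of sum functions}

For the chain, Theorem~\ref{th:poly} yields Khinchin's typicality along \emph{every} trajectory on which no mode holds more than a power-small fraction of the energy.

\begin{corollary}
Let $d=1$, $0<\delta\le1$, and let $g$ be bounded and continuous. If $N\to\infty$ and $\log T/\log N\to\infty$, then
\begin{equation}
\av{\Big|\frac1N\sum_{j=1}^Ng(p_j)-\E\, g\big(\sqrt{\bar E}\,G\big)\Big|^2}\to0,
\end{equation}
uniformly over all initial conditions with $\bar E\le1$ and $\max_kE_k\le N^{1-\delta}$.
\end{corollary}

\begin{proof}
Let $C_{jj'}=\sum_kE_k\psi_k(j)\psi_k(j')$. Then $\sum_{j,j'}C_{jj'}^2=\sum_kE_k^2\le N^{2-\delta}$. Moreover $C_{jj}-N\bar E/M=-M^{-1}\sum_kE_k\cos(2\pi jk/M)$, and by Parseval's identity the squares of these numbers sum to at most $N^{1-\delta}$. Hence, for all but $o(N^2)$ pairs $(j,j')$, the corresponding $2\times2$ submatrix of $C$ is within $O(N^{-\delta/4})$ of $\bar E$ times the identity.

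Apply Theorem~\ref{th:poly} to linear combinations of $p_j$ and $p_{j'}$, with $b_k$ proportional to $\sqrt{E_k/M}$. Uniformly over those pairs, the joint histogram approaches the law of two independent Gaussians of variance $\bar E$. Expanding the square gives the claim.
\end{proof}

\section{Modes excited in phase}
\label{sec:coherent}

From now on $d=1$. For the initial condition of Refs.~\cite{LBGV,BMV}, the momentum $p_j$ is proportional to
\begin{equation}
W(t)=\frac2{\sqrt n}\sum_{k=1}^n\sin(j\theta_k)\sin(\omega_kt).
\end{equation}
We take a particle in the bulk, $\kappa M\le j\le(1-\kappa)M$ with $\kappa>0$ fixed. Then $\sum_{k\le n}\sin^2(j\theta_k)=n/2+O(1)$, so the infinite-time variance of $W$ tends to $1$ as $n\to\infty$. Set
\begin{equation}
\tau=M^3/n^2.
\end{equation}
The excited group velocities span a range of order $(n/M)^2$, so $\tau$ is the time in which the initial pulse spreads over the whole chain.

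\begin{theorem}
\label{th:coherent}
Let $n$, $j$ and $T$ depend on $N$, with $n\le N$, $n\to\infty$ and $j$ in the bulk.

(a) If the histogram of $W$ converges to the standard Gaussian, then $T/\tau\to\infty$. Conversely, it does converge if $T/\tau\to\infty$ and $T/\tau=n^{o(1)}$.

(b) One has $\av{W^r}\to\E\,G^r$ for every $r$ if and only if $\log T/\log N\to\infty$.
\end{theorem}

For the proof, write $W=n^{-1/2}\,\mathrm{Re}(S_--S_+)$, where $S_\pm=\sum_{k\le n}e^{2\pi if_\pm(k)}$ and
\begin{equation}
f_\pm(u)=\frac t\pi\sin\frac{\pi u}{2M}\pm\frac{ju}{2M},\qquad
f_\pm'(u)=\frac{t\cos(\pi u/2M)\pm j}{2M}.
\end{equation}
Let $\mathcal D=\{\pm j\}+2M\Z$. Distinct elements of $\mathcal D$ are at least $2\kappa M$ apart.

\subsection{No Maxwell distribution before $\tau$}

For $0\le t\le\kappa\tau/20$ and $0\le u\le n$ we have $|f_\pm'(u)-(t\pm j)/2M|\le\kappa/20$. If in addition $t$ is at distance at least $\kappa M/5$ from $\mathcal D$, then $f'_\pm$ stays at distance at least $\kappa/20$ from the integers. Equation~\eqref{eq:KL} then gives $W(t)=O(n^{-1/2})$.

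The $i$-th positive element of $\mathcal D$ is at least $i\kappa M$, and $\mathcal D$ is symmetric. The excluded times therefore fill at most half of any interval $[0,T']$. So $W=o(1)$ on a fraction at least $\frac12\min(1,\kappa\tau/20T)$ of $[0,T]$. A Gaussian has no atom, hence convergence requires $T/\tau\to\infty$.

\subsection{Onset of the Maxwell distribution}

Let $K=T/\tau\to\infty$ with $K=n^{o(1)}$. We compute the moments of a short dual sum, as Hughes and Rudnick did for lattice points in thin annuli~\cite{HR}.

Fix $0<\eta<1/2$. The frequencies with $k\le\eta n$ are at least $c/M$ apart and $T\ge M$. By Eq.~\eqref{eq:ms}, these modes have mean square $O(\eta)$. We discard them, together with the times $t<\eta T$. It suffices to show that the remaining histogram tends to a centred Gaussian of variance $1-\eta$, and then to let $\eta\to0$. Constants may now depend on $\eta$.

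We use van der Corput's transformation (Theorem~4.9 of Ref.~\cite{Titchmarsh}). If $-f''\asymp\lambda_2$ and $f'''=O(\lambda_3)$ on $[a,b]$, and $u_\nu$ is defined by $f'(u_\nu)=\nu$, then
\begin{align}
\sum_{a<k\le b}e^{2\pi if(k)}={}&e^{-i\pi/4}\sum_{f'(b)<\nu\le f'(a)}\frac{e^{2\pi i(f(u_\nu)-\nu u_\nu)}}{|f''(u_\nu)|^{1/2}}\nonumber\\
&+O\Big(\lambda_2^{-1/2}+\log\big(2+(b-a)\lambda_2\big)+(b-a)(\lambda_2\lambda_3)^{1/5}\Big).
\end{align}
In our case $[a,b]=[\eta n,n]$, $\lambda_2=K/n$ and $\lambda_3=K/n^2$, so the error is $o(\sqrt n)$. The stationary points solve $t\cos(\pi u/2M)=D$ with $D\in\mathcal D$. Call $D$ \emph{active} at time $t$ if $t\cos(\pi n/2M)<D\le t\cos(\pi\eta n/2M)$. Up to a uniform $o(1)$, the truncated $W$ equals
\begin{equation}
\widetilde W(t)=\sum_{D\ \rm active}c_D(t)\cos\Phi_D(t),\qquad
c_D^2=\frac{4M^2}{\pi n\sqrt{t^2-D^2}}\asymp\frac1K,\qquad
\Phi_D'=\frac2t\sqrt{t^2-D^2}.
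\end{equation}
Here $nc_D^2=|du_\nu/d\nu|$ is monotone in $\nu$. Comparing the sum with an integral, for each of the two signs, gives $\frac12\sum_Dc_D^2=1-\eta+O(1/K)$.

Expand $\widetilde W^r$ into exponentials. At each $t$, the terms in which the phases cancel formally add up to $\E(\sum_Dc_D\cos U_D)^r$. This converges uniformly to the required Gaussian moment.

To bound the other terms, divide $[\eta T,T]$ into intervals of length between $M$ and $2M$. On each interval only $O(K)$ values of $D$ are ever active. There are thus $O(K^r)$ terms, each supported on a subinterval $J$ and having a bounded monotone amplitude. The phase of such a term is $\Psi=\sum_{i=1}^hm_i\Phi_{D_i}$, with $1\le h\le r$, distinct $D_i$ and nonzero integers $|m_i|\le r$. Put
\[
Y=(Tn/M)^2,\qquad y=t^2/Y,\qquad y_i=D_i^2/Y,\qquad g(y)=\sum_im_i\sqrt{y-y_i}.
\]
On $J$ we have $y-y_i\asymp1$, $dy/dt\asymp1/(KM)$ and $|\Psi'|\asymp(n/M)|g|$. Moreover $|y_i-y_{i'}|\ge cK^{-2}$ for $i\ne i'$. Indeed, if $n\le M/2$, then $D_i\asymp T$ and $|D_i^2-D_{i'}^2|\ge cMT=cY/K$. If $n>M/2$, then $|D_i^2-D_{i'}^2|\ge cM^2\ge c'Y/K^2$.

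The derivative $g^{(l)}$ is a nonzero constant times $\sum_im_i(y-y_i)^{1/2}(y-y_i)^{-l}$. Inverting the Vandermonde matrix with nodes $(y-y_i)^{-1}$ gives
\[
\max_{0\le l<h}|g^{(l)}(y)|\ge cK^{-2r}\qquad\text{on }J.
\]
The functions $g^{(l)}$ and $\Psi'$ are semialgebraic, with complexity bounded in terms of $r$. Hence $J$ splits into $O(1)$ intervals on each of which a single derivative obeys this lower bound.

Recall the sublevel estimate~\cite{CCW}: if $|g^{(l)}|\ge\mu$ on an interval and $l\ge1$, the set where $|g|\le\epsilon$ has measure at most $C_l(\epsilon/\mu)^{1/l}$. For $l=0$ the set where $|g|\le n^{-1/2}$ is empty when $n$ is large. The times in $J$ with $|g|\le n^{-1/2}$ therefore have measure $O(MK^3n^{-1/(2r)})$. The rest of $J$ consists of $O(1)$ intervals on which $\Psi'$ is monotone and $|\Psi'|\ge c\sqrt n/M$. Integration by parts bounds their contribution by $O(M/\sqrt n)$.

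Altogether, the noncancelling terms contribute $O(K^{r+3}n^{-1/(2r)})=o(1)$ to the time average. This proves (a).

\subsection{Convergence of all moments}

Suppose that $\log T/\log N\to\infty$, and fix $r$. If $n\ge M^{1/(2r+2)}$, Theorem~\ref{th:poly} applies, with $b_k=2/\sqrt n$ for $k\le n$ and $b_k=0$ otherwise.

If $n<M^{1/(2r+2)}$, consider an unbalanced tuple. It has $\Omega=\sum_km_k\omega_k$ with integers $m_k$ and $0<\sum_k|m_k|\le r$. By the Vandermonde determinant, the integers $\sum_km_kk^{2l-1}$, $1\le l\le r$, do not all vanish. Taylor expansion up to the first nonzero one gives
\[
|\Omega|\ge cM^{1-2l}-C(n/M)^{2l+1}\ge c'M^{1-2r}.
\]
The unbalanced terms thus contribute $O(n^{r/2}M^{2r-1}/T)=o(1)$. The balanced terms give the $r$-th moment of a sum of independent symmetric variables of size $O(n^{-1/2})$, which tends to $\E\,G^r$.

Conversely, suppose that all moments converge while $T\le M^a$ along a subsequence. The histogram then converges, so part (a) gives $T\ge4M$ for large $N$. We show that partial revivals of the initial pulse make a high moment diverge.

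Let $n_1=n^{3/5}$ and $w_1=\pi n_1/M$. Choose a real even Schwartz function $\chi$ whose Fourier transform satisfies $0\le\hat\chi\le1$, equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Define
\begin{equation}
\label{eq:filter}
V(t)=\int W(t+s/w_1)\chi(s)\,ds=\frac2{\sqrt n}\sum_k\hat\chi(\omega_k/w_1)\sin(j\theta_k)\sin(\omega_kt).
\end{equation}
Only modes $k\le n_1$ occur, and those with $k\le n_1/4$ have $\hat\chi=1$. For $k\le n_1$ we have $j(\theta_k-\omega_k)=O(n_1^3/M^2)=o(1)$. Since $n_1/M\le M^{-2/5}$, there are an integer $\Lambda=\Lambda(a)$ and Taylor coefficients $\beta_l$ such that, uniformly for $k\le n_1$,
\[
\frac{\omega_k}{2\pi}=\sum_{l=1}^\Lambda\beta_lk^{2l-1}+o(1/T).
\]

Let $\mathcal B$ be the set of $|t|\le T/4$ such that each $\beta_lt$ is within $n_1^{-2l}$ of an integer. By the pigeonhole principle, $\mathcal B$ has measure at least $cTn_1^{-\Lambda(\Lambda+1)}$. For $t\in\mathcal B$ and $k\le n_1$, we have $\omega_k(j+t)=j\theta_k+o(1)$ modulo $2\pi$. Hence $V(j+t)\ge cn_1/\sqrt n=cn^{1/10}$.

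Restricting the integral in Eq.~\eqref{eq:filter} to $|s|\le n_1$ changes it by $o(1)$, and keeps $j+t+s/w_1$ inside $[-T,T]$. Since $W$ is odd, Minkowski's inequality gives, for even $r$,
\[
\av{W^r}\ge c_r\,n^{r/10-\Lambda(\Lambda+1)}.
\]
This diverges when $r>10\Lambda(\Lambda+1)$, a contradiction. Theorem~\ref{th:coherent} is proved. \qed

\section{Equipartition in real space}
\label{sec:blocks}

Reference~\cite{LBGV} also tests typicality on the energies of subchains. We consider the instantaneous temperature of a block of $L$ particles, and its mean distance from the equilibrium value:
\begin{equation}
\Theta_j(t)=\frac1L\sum_{l=1}^Lp_{j+l}(t)^2,\qquad
\Delta=\frac1{N-L+1}\sum_{j=0}^{N-L}\av{|\Theta_j-\bar E|}.
\end{equation}
Thus $\Delta$ is small when most blocks have the equilibrium temperature at most times.

\begin{theorem}
\label{th:blocks}
Let $L\to\infty$ and $N/L\to\infty$. The supremum of $\Delta$ over all initial conditions with $\max_kE_k\le1$ tends to zero if and only if
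\begin{equation}
\frac{T}{N\log(N/L)}\to\infty .
\end{equation}
If $T\le C_0M\log(M/L)$, there is an initial condition with all $E_k=1$ such that, during a fraction at least $c(C_0)>0$ of $[0,T]$, more than half of the momenta are $O(N^{-1/10})$.
\end{theorem}

Taking $L=\lfloor\sqrt N\rfloor$, the last statement shows that for $T=O(N\log N)$ the histograms of a positive fraction of the particles can have an asymptotic atom at zero. The conclusion of Theorem~\ref{th:poly} is therefore false on that time scale.

The logarithm has the same origin as in the planar Kakeya problem. Our upper bound is a version of C\'ordoba's argument~\cite{Cordoba}. The lower bound sends wave packets along a Besicovitch family of lines, an idea due to Fefferman~\cite{Fefferman}, and adapts the digit construction used by Keich~\cite{Keich}.

\subsection{All initial conditions equilibrate after $N\log(N/L)$}

The modes $k\le\eta M$ carry energy at most $\eta M$. By the Cauchy--Schwarz inequality, removing them changes $\Delta$ by $O(\sqrt\eta)$. We may therefore assume that they are absent, and let $\eta\to0$ at the end.

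Extend $p_j$ to $j\in\Z/2M\Z$. Expanding into exponentials gives
\[
p_j(t)=\frac1{\sqrt M}\sum_{k\in\Z/4M\Z}z_ke^{i(j\theta_k+w_kt)},\qquad w_k=2\sin\frac{\pi k}{2M}.
\]
Mode $k$ supplies the four indices $\pm k$ and $2M\pm k$, each with a coefficient of modulus $\sqrt{E_k}/2$. In particular $z_k=0$ within $\eta M$ of $2M\Z$. It follows that
\[
p_j^2=\sum_{\xi\in\Z/4M\Z}e^{ij\theta_\xi}Y_\xi(t),\qquad
Y_\xi=\frac1M\sum_kz_{k+\xi}\bar z_k\,e^{i(w_{k+\xi}-w_k)t},\qquad Y_0=\frac{N\bar E}M .
\]

For a residue $\xi$, let $|\xi|$ denote its distance to $4M\Z$. The frequencies of the terms $k$ and $k'$ in $Y_\xi$ differ by
\[
8\Big|\sin\frac{\pi\xi}{4M}\,\sin\frac{\pi(k-k')}{4M}\,\sin\frac{\pi(k+k'+\xi)}{4M}\Big|\ \ge\ \frac{|\xi|\,mm'}{M^3},
\]
where $m=|k-k'|$ and $m'=|k+k'+\xi|$. Each $(m,m')$ arises from $O(1)$ pairs $(k,k')$. To apply Eq.~\eqref{eq:ms}, we count the pairs with $|\xi|mm'\le M^3/T$.

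If $0<|\xi|\le\eta M$ and $z_k\neq0$, then $m+m'\ge|2k+\xi|\ge\eta M$. The count is then at most $C_\eta M(1+M^2/(|\xi|T))$. If $|\xi|>\eta M$, summing over $m$ bounds the count by $C_\eta(M+M^2T^{-1}\log M)$. Hence, for $\xi\ne0$,
\[
\av{|Y_\xi|^2}\le C_\eta\Big(\frac1M+\frac M{|\xi|T}+\frac{\log M}T\Big).
\]

Averaging over a block multiplies $Y_\xi$ by $\gamma_\xi=L^{-1}\sum_{l=1}^Le^{il\theta_\xi}$. We have $|\gamma_\xi|\le1$ and $\sum_\xi|\gamma_\xi|^2=4M/L$. Splitting at $|\xi|=M/L$ gives $\sum_{\xi\ne0}|\gamma_\xi|^2/|\xi|\le C\log(M/L)$. Each character of $\Z/2M\Z$ corresponds to two values of $\xi$. Parseval's identity and $L^{-1}\log M\le1+\log(M/L)$ now yield
\begin{equation}
\frac1{2M}\sum_{j\in\Z/2M\Z}\av{|\Theta_j-Y_0|^2}\le C_\eta\Big(\frac1L+\frac MT\log\frac ML\Big).
\end{equation}
This proves sufficiency.

\subsection{An initial condition that delays equilibration}

Let $T\le C_0M\log(M/L)$, and set $R=(M/L)^{1/5}$ and $\eta=1/100$. Fix an integer $Q\ge2$ with $40C_0\log Q\le\eta Q$, and let $S=\lfloor\log R/\log Q\rfloor$. For large $N$,
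\begin{equation}
\label{eq:step}
T/S\le10C_0M\log Q\le\eta MQ/4 .
\end{equation}

The discrete group velocities $v_k=(M/\pi)(\omega_{k+1}-\omega_k)$ lie in $(0,1)$ and decrease with $k$. Expand them in base $Q$ as $v_k=\sum_{s\ge1}\epsilon_s(k)Q^{-s}$. Put $t_s=\min(s,S)\,T/S$, and choose
\begin{equation}
E_k=1,\qquad\phi_1=0,\qquad \phi_{k+1}-\phi_k=-\frac\pi M\sum_{s\ge1}t_s\,\epsilon_s(k)Q^{-s}.
\end{equation}
We have
\[
|p_j(t)|\le \frac1{\sqrt M}\sum_\pm\Big|\sum_{k=1}^Ne^{i(\omega_kt+\phi_k\pm j\theta_k)}\Big|.
\]
The phases in these sums have increments $(\pi/M)(x_k(t)\pm j)$, where
\[
x_k(t)=\sum_{s\ge1}(t-t_s)\,\epsilon_s(k)Q^{-s}.
\]
The indices $k$ split into at most $Q^S\le R$ runs on which the first $S$ digits are constant. On each run, $x_k=\text{const}+(t-T)v_k$ is monotone in $k$.

Fix $1\le s\le S$ and a time with $|t-t_s|\le\eta M$. Let $\rho=\eta MQ^{1-s}$, so that $\rho\ge\eta M/R\ge L$ for large $N$. By Eq.~\eqref{eq:step}, the digits from the $s$-th onwards contribute to $x_k$, in absolute value, at most
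\[
\sum_{i\ge0}\Big(\eta M+\frac{iT}S\Big)Q^{1-s-i}\le Q^{1-s}\Big(2\eta M+\frac{4T}{SQ}\Big)\le3\rho .
\]
Every $x_k$ is thus within $3\rho$ of one of at most $Q^{s-1}$ centres, determined by the first $s-1$ digits.

Suppose that both $j$ and $-j$ are at distance at least $4\rho$ from all centres, modulo $2M$. Equation~\eqref{eq:KL} bounds the sum over each run by $O(M/\rho)=O(R)$. Hence $p_j(t)=O(R^2M^{-1/2})=O(M^{-1/10})$.

At most $2Q^{s-1}(10\rho+1)\le M/4$ values of $j\in[0,N]$ have $j$ or $-j$ within $5\rho$ of a centre. For every other $j$, the bound just obtained holds at $j$ and throughout its block, because $L\le\rho$. For these blocks $\Theta_j=o(1)$, whereas $\bar E=1$.

Finally, the intervals $(t_s-\min(\eta M,T/S),\,t_s]$, $1\le s\le S$, are disjoint. By Eq.~\eqref{eq:step} they fill a fraction at least $\min\{1,\eta/(10C_0\log Q)\}$ of $[0,T]$. So $\Delta$ stays bounded away from zero along any subsequence on which $T/(N\log(N/L))$ is bounded. Theorem~\ref{th:blocks} is proved. \qed

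\section{Conclusions}
\label{sec:conclusions}

In the harmonic chain, Khinchin's ergodicity needs neither nonresonant frequencies nor random initial data, and it holds to any fixed accuracy within a polynomial time. The waiting time depends on the observable and on the preparation. For $n$ modes excited in phase it is $N^3/n^2$ for the onset of the Maxwell histogram, and superpolynomial for the full sequence of moments. For block temperatures and the worst initial phases it is $N\log(N/L)$. In even dimension, a large number of excited modes does not by itself guarantee the Maxwell law.

Some questions are not settled here. The exponent $A$ in Theorem~\ref{th:poly} is not explicit, so the worst-case time for the Maxwell histogram is only located between $N\log N$ and $N^{A(\epsilon)}$. For modes excited in phase, we have proved convergence of the histogram for $\tau\ll T\le\tau n^{o(1)}$ and for superpolynomial $T$, but not in the range between. Our arguments rely on linearity, and they do not address the Toda model or the disordered chains also studied in Ref.~\cite{LBGV}.

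\section*{Data availability statement}
No data or code were produced for this work.

\end{document}
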